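# Surface law for the density of states inside band gaps of ideal and disordered photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the finite-size asymptotics of the density of states (DOS) of an open three-dimensional diamond crystal of resonant point dipoles, with or without positional disorder. For a convex sample of size $L$, DOS averaged with any smooth frequency window equals its bulk value plus $A/L+o(1/L)$. The coefficient $A$ is an integral over the sample boundary of a surface DOS defined by semi-infinite crystals. Inside a band gap $A$ is strictly positive, and DOS is at least $c/L$ at every frequency and for every realization of disorder. The surface term is self-averaging: the variance of the smoothed DOS is $O(L^{-3})$ throughout the spectrum and $O(L^{-4})$ inside a gap. All results are proved for the full vector Green's matrix, including its long-range radiative part.

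## 1 Introduction

Many uses of photonic crystals rely on the absence of optical states in a band gap [1]. A fabricated crystal is bounded and imperfect, and some states always remain. It is therefore important to know how fast their weight decreases as the crystal grows.

Bin Hasan *et al.* [2] obtained a DOS proportional to $1/L$ by giving Bloch modes a phenomenological width. They supported this result with a shell model and with calculations for a layered stack and a homogeneous sphere. Skipetrov [3] tested the law on a microscopic model, the diamond lattice of point dipoles [4,5], by diagonalizing its Green's matrix for four sizes. He found the same law with weak disorder, as well as deviations and strong fluctuations near band edges. Later calculations addressed localization near these edges [6] and the decay of the local DOS with depth [7]. DOS in the gap also differs markedly between spheres and cubes [5,8]. For three-dimensional crystals, these works rest on fits or on assumed widths and profiles. They neither prove the law nor determine its coefficient.

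Rigorous results exist for related problems. Boundary terms given by half-space operators are known for self-adjoint ergodic operators with suitably decaying kernels [9]. The volume term is known for the spectral shift of random potentials [10] and for capacitance matrices of resonator arrays [11,12]. Resonances of large open samples are understood in one dimension [13]. These results do not cover the Green's matrix, which is non-Hermitian and whose elements decay only as $1/r$.

In this paper we prove the $1/L$ law for the model of Ref. [3] and identify its coefficient for convex samples. We also obtain a lower bound at each frequency and bounds on fluctuations. The main new ingredient is an estimate of the field near the surface that is uniform in $L$, despite the long-range coupling and despite waves grazing the surface.

## 2 The model

We measure lengths in units of $1/k_0$, where $k_0$ is the resonant wave number. The diamond lattice $\mathcal L$ has cubic lattice constant $a$, two fcc sublattices and density $\rho=8/a^3$. The atom attached to a site $R$ sits at $r_R=R+d_R$, with $|d_R|\le Wa$. In the ideal crystal $W=0$. In the disordered crystal the $d_R$ are independent and identically distributed, with a law invariant under $d\to-d$. We assume

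$$a<\pi\sqrt3,\qquad W<\sqrt3/8,\qquad aW<\ln2. \tag{1}$$

This includes the range $a\lesssim5.14$ in which the ideal lattice has a gap [4]. For $a=3.4$, the value used in Refs. [3,6], it includes all $W\le0.2$.

For a set $S$ of $N$ sites, the Green's matrix $G=G_S$ has the $3\times3$ blocks

$$G_{RR}=i\mathbb 1,\qquad G_{RR'}=6\pi(\mathbb 1+\nabla\nabla)g(r_R-r_{R'}),\qquad g(x)=\frac{e^{i|x|}}{4\pi|x|}. \tag{2}$$

A sample of size $L$ is $S=\mathcal L\cap L\Omega$. Here $\Omega$ is a convex body bounded by finitely many faces, which are $C^2$ up to their edges and meet along finitely many $C^1$ arcs. We call a direction *rational* if it is parallel to a reciprocal-lattice vector. We assume that the boundary points with a rational normal have zero area, as they do for a sphere. Faces parallel to lattice planes are treated at the end of Sec. 3.2.

We now rewrite the model in local form. Choose a smooth radial function $\varphi\ge0$, supported in $|x|\le b$ with $b+Wa<\sqrt3a/8$, and normalize it by $\int\varphi(x)\sin|x|/|x|\,d^3x=1$. For dipole amplitudes $p=(p_R)$, set

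$$B_Sp=\sqrt{6\pi}\sum_{R\in S}\nabla\times[\varphi(x-r_R)p_R].$$

The terms have disjoint supports, each within distance 2 of its site. By the mean-value property, convolution with $\varphi$ leaves a solution of the Helmholtz equation unchanged. Also $\nabla\times\nabla\times(gp)=(\mathbb 1+\nabla\nabla)gp$ away from the origin. Hence

$$G_S+\beta=B_S^*\,(g*B_S), \tag{3}$$

where $\beta$ is a real constant. Indeed, the diagonal blocks on the right are scalar by isotropy, and their imaginary part is 1 because $\operatorname{Im}g$ solves the Helmholtz equation everywhere. Gaussian smoothing was used for a similar purpose in Refs. [4,5]. Compact support makes Eq. (3) exact.

The response $p=(z-G)^{-1}e$ to a source $e$, together with the field $u=g*B_Sp$, therefore obeys

$$-(\nabla^2+1)u=B_Sp,\qquad\nabla\cdot u=0,\qquad(z+\beta)p-B_S^*u=e. \tag{4}$$

Let $\mathcal E\psi(x)=\int_{|\theta|=1}\psi(\theta)e^{i\theta\cdot x}d\theta$. The plane-wave expansion of $\operatorname{Im}g$ gives

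$$\operatorname{Im}G=(16\pi^2)^{-1}(B_S^*\mathcal E)(B_S^*\mathcal E)^*. \tag{5}$$

This matrix is positive definite, since by Rellich's lemma finitely many point dipoles with no far field must vanish. For $z=\lambda-i\eta$ with $\eta>0$ we thus have

$$\|p\|\le\|e\|/\eta,\qquad\|u\|_\infty+\|\nabla u\|_\infty\le CN^{1/2}\|p\|. \tag{6}$$

Unlabelled norms are $L^2$ or $\ell^2$ norms. We take $|\lambda|\le M$, with $M$ arbitrary but fixed, and $0<\eta\le1$. Positive constants $C,c,\gamma$ may change from line to line. They never depend on $L$, $z$ or the displacements.

## 3 Density of states

### 3.1 Definitions

Let $\lambda=2(\omega_0-\omega)/\Gamma_0$ be the detuning from the atomic resonance of frequency $\omega_0$ and width $\Gamma_0$. In this variable, DOS of Ref. [3] is

$$\mathcal N_L(\lambda)=\frac1{3\pi N}\sum_{m=1}^{3N}\frac{\operatorname{Im}\Lambda_m}{|\lambda-\Lambda_m|^2}=\frac1{3\pi N}\operatorname{Im}\operatorname{Tr}(\lambda-G)^{-1},$$

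where $\Lambda_m$ are the eigenvalues of $G$. The local DOS is the probability measure $\nu_{S,R}$ whose Stieltjes transform is

$$m_{S,R}(z)=\int\frac{\nu_{S,R}(d\lambda)}{z-\lambda}=\tfrac13\operatorname{tr}\,[(z-G_S)^{-1}]_{RR}.$$

Thus $\mathcal N_L\,d\lambda=N^{-1}\sum_R\nu_{S,R}$. We write $\nu(f)=\int f\,d\nu$ and $\mathcal N_L(f)=\int f\mathcal N_L\,d\lambda$. A *window* is a real, smooth, compactly supported function $f$.

The *depth* $s_R$ of a site is its distance from the boundary of $L\Omega$. A site is *regular* if it lies at least $L^{1/3}$ from all edges. Only $O(L^{5/3})$ sites are irregular, and $O(L^2)$ sites have depth in any unit interval. The following properties are proved in the appendices.

**Proposition 1.** *Fix any displacements with $|d_R|\le Wa$ and a window $f$.*

*(a) As $S$ runs through growing balls centered at $R$, $\nu_{S,R}(f)$ tends to a limit $\nu_{\infty,R}(f)$. For $W=0$ this is the DOS of the Bloch bands.*

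*(b) Let $n$ be a unit vector and $s\ge0$. If the balls are intersected with the half-space $(x-R)\cdot n\le s$, there is again a limit, $\nu_{n,s,R}(f)$.*

*(c) For every $j$ and every regular site of the sample,*

$$|\nu_{S,R}(f)-\nu_{\infty,R}(f)|\le C_{j,f}(1+s_R)^{-j}. \tag{7}$$

*The same bound holds for $\nu_{n,s,R}$, with $s$ in place of $s_R$.*

*(d) Translate the samples so that a fixed site $R$ is regular, its depth tends to $s$, and the outward normal at its nearest boundary point tends to $n$. If no site lies on the plane $(x-R)\cdot n=s$, then $\nu_{S,R}(f)\to\nu_{n,s,R}(f)$ as $L\to\infty$.*

Let $\langle\cdot\rangle$ denote the disorder average. By translation and inversion symmetry, the bulk DOS $\mathcal N_\infty=\langle\nu_{\infty,R}\rangle$ does not depend on $R$. A *band gap* is an open interval $I$ with $\mathcal N_\infty(I)=0$. Choosing one site $R_\alpha$ in each sublattice, we define the surface DOS by

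$$\sigma(n;f)=\frac12\sum_{\alpha=1}^2\int_0^\infty\delta_\alpha(n,s)\,ds,\qquad\delta_\alpha(n,s)=\langle\nu_{n,s,R_\alpha}(f)-\nu_{\infty,R_\alpha}(f)\rangle. \tag{8}$$

The integral converges by Proposition 1(c).

### 3.2 Ideal diamond lattice

**Theorem 1.** *Let $W=0$.*

*(i) For every window $f$,*

$$\mathcal N_L(f)=\mathcal N_\infty(f)+\frac{A(f)}L+o\!\left(\frac1L\right),\qquad A(f)=\frac1{|\Omega|}\int_{\partial\Omega}\sigma(n(y);f)\,d^2y. \tag{9}$$

*(ii) For all sufficiently large $L$ and every $|\lambda|\le M$, $\mathcal N_L(\lambda)\ge c/L$.*

*(iii) On a band gap $I$, $A$ is a positive measure, and $L\mathcal N_L(f)\to A(f)$ for every continuous $f$ compactly supported in $I$. On each compact interval $J\subset I$ we have $A\ge c\,d\lambda$. Moreover, for large $L$ and any $\varepsilon>0$,*

$$\frac cL\le\mathcal N_L(\lambda)\le\frac C{\varepsilon L} \tag{10}$$

*for all $\lambda\in J$ outside a set of measure at most $\varepsilon$.*

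*Proof of (i).* We keep the disorder averages so that the argument can be reused below. We have

$$N[\langle\mathcal N_L(f)\rangle-\mathcal N_\infty(f)]=\sum_{R\in S}\langle\nu_{S,R}(f)-\nu_{\infty,R}(f)\rangle. \tag{11}$$

By Eq. (7), sites deeper than $T$ contribute $O(L^2/T)+O(L^{5/3})$. The remaining sites within $\varepsilon L$ of an edge contribute $O(T\varepsilon L^2)$.

For the other sites, use normal coordinates $R=Ly-s\,n(y)$ with $y\in\partial\Omega$. Allowing $s$ of either sign, define $\mu_L=L^{-2}\sum_R\delta_{(y,s)}$, where the sum runs over one sublattice. We claim that

$$\mu_L\to\tfrac12\rho\,d^2y\,ds \tag{12}$$

on compact sets away from the edges.

Counting unit cells shows that any subsequential limit has the form $d^2y\,\mu_y(ds)$, with $\mu_y([-t,t])=\rho t+O(1)$. Translation by an fcc vector $b'$ permutes the sites. It changes $y$ by $O(1/L)$ and $s$ by $-b'\cdot n(y)+o(1)$. Hence, for almost every $y$, $\mu_y$ is invariant under all shifts by $b'\cdot n(y)$. These shifts are dense in $\mathbb R$ unless $n(y)$ is rational. Therefore $\mu_y=\frac12\rho\,ds$, which proves Eq. (12).

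The summands in Eq. (11) are uniformly bounded. By stationarity, Proposition 1(d) and bounded convergence, they tend to $\delta_\alpha(n(y),s)$ along every sequence of sites whose coordinates tend to $(y,s)$. For each $y$, only countably many $s$ are exceptions. These are the hypotheses of the extended continuous mapping theorem [14, Theorem 18.11], so the sums converge to the corresponding integrals.

Letting $\varepsilon\to0$ and then $T\to\infty$, we find that Eq. (11) equals $\rho L^2\int_{\partial\Omega}\sigma\,d^2y+o(L^2)$. Division by $N\sim\rho|\Omega|L^3$ gives Eq. (9).

*Proof of (ii).* Set $\mathcal T=(\lambda-G)^{-1}B_S^*\mathcal E$. This operator maps an incident wave to the dipoles it induces. Equation (5) gives

$$\mathcal N_L(\lambda)=\frac{\|\mathcal T\|_{\rm HS}^2}{48\pi^3N}, \tag{13}$$

where HS denotes the Hilbert–Schmidt norm. We construct $cL^2$ almost orthogonal incident waves, each of which induces dipoles of norm at least $c$.

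Choose a compact patch $U$ inside a face of $\Omega$. Take it so small that its normals lie within $\pi/12$ of a direction $n_0$ and its chords within $\pi/12$ of the plane $n_0^\perp$. Choose $cL^2$ points $y\in LU$ at mutual distances at least 1. Fix a smooth transverse amplitude $\psi\ne0$ supported within $\pi/12$ of $-n_0$, and let $\psi_y=\psi e^{-i\theta\cdot y}$.

The phase $\theta\cdot(y-y')$ has no stationary point on the support of $\psi$. Thus $|\langle\psi_y,\psi_{y'}\rangle|\le C(1+|y-y'|)^{-4}$. The Gram matrix of the $\psi_y$ is uniformly bounded, and so

$$\sum_y\|\mathcal T\psi_y\|^2\le C\|\mathcal T\|_{\rm HS}^2. \tag{14}$$

Let $p=\mathcal T\psi_y$ and $u=\mathcal E\psi_y+g*B_Sp$. This pair satisfies Eq. (4) with $z=\lambda$ and $e=0$, and $\|u\|_\infty\le C(1+N^{1/2}\|p\|)$. Use coordinates centered at $y$ with $x_3$ along the outward normal. Lemma 3 of Appendix A, with $r=L^{1/4}$, gives

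$$\|wu\|_{H^1(x_3<D)}\le C(\|p\|+L^{-3/2}).$$

The left side controls the incoming amplitude $\mathcal W_\tau(u)$ defined in Eq. (A6). By convexity all sources lie below the plane used in that definition, so $\mathcal W_\tau(u)=\mathcal W_\tau(\mathcal E\psi_y)$. Write $\theta=(\xi,-\kappa)$ and take $\tau=\psi e^{-i\kappa h}$. Then $|\mathcal W_\tau(u)|=8\pi^2\int|\psi|^2d^2\xi\ge c$, uniformly in $y$. Hence $\|p\|\ge c$ for large $L$. Equations (13) and (14) now give (ii).

*Proof of (iii).* Take a window $f\ge0$ supported in $I$ and equal to 1 on $J$. Since $\nu_{\infty,R}(f)=0$, summing Eq. (7) gives $\int_J\mathcal N_L\,d\lambda\le C/L$. This bound extends the convergence in (i) to continuous $f$. The limit dominates $c\,d\lambda$ by (ii). Markov's inequality gives Eq. (10). ∎

The same argument treats a plane face with a rational normal, such as a face of a cube. Each sublattice then forms layers with a spacing $d_n$, each containing $\rho d_n/2$ sites per unit area. Place the reference plane through the outermost occupied layer. Lemma 4 of Appendix B gives convergence of the local DOS in each layer. For this face, $\int ds$ in Eq. (8) is replaced by $d_n$ times the sum over layer depths. The contribution of the face takes at most two values as $L$ varies, according to which sublattice terminates it. The bounds (ii) and (10) are unchanged.

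### 3.3 Disordered diamond lattice

**Theorem 2.** *In the disordered crystal, Theorem 1(i) holds for $\langle\mathcal N_L\rangle$. It also holds almost surely for $\mathcal N_L$ as $L\to\infty$ through the integers. Part (ii) holds for every realization, and part (iii) holds almost surely along the integers. For every window $f$, with $V=\int|f'|\,d\lambda$,*

$$\operatorname{Var}\mathcal N_L(f)\le\frac{V^2}{4N}. \tag{15}$$

*If $f$ is supported in a band gap, then*

$$\operatorname{Var}\mathcal N_L(f)\le C_fL^{-4}. \tag{16}$$

*Proof.* The proofs above already give (i) for the average and (ii) for arbitrary displacements. In a gap, positivity implies $\nu_{\infty,R}(I)=0$ almost surely for all $R$. The proof of (iii) therefore applies once almost sure convergence in (i) is known.

Let $Z=3N\mathcal N_L(f)$ and $Q(\lambda)=[(\lambda-G_S)^{-1}]_{RR}$. The Schur complement formula gives

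$$\det Q=\det(\lambda-G_{S\setminus R})/\det(\lambda-G_S).$$

Since $\operatorname{Im}Q>0$, a continuous branch of $\arg\det Q$ stays in $(0,3\pi)$. Removing the atom $R$ changes $Z$ by $-\pi^{-1}\int f'\arg\det Q\,d\lambda$. This is at most $3V/2$ in modulus, because $\int f'=0$. Moving one atom therefore changes $\mathcal N_L(f)$ by at most $V/N$.

The variance bound for functions with bounded differences and McDiarmid's inequality [15] give Eq. (15) and

$$\mathbb P\big(|\mathcal N_L(f)-\langle\mathcal N_L(f)\rangle|>\varepsilon/L\big)\le2\exp[-2N\varepsilon^2/(VL)^2].$$

The right side is summable in $L$, which proves almost sure convergence.

For Eq. (16) we show that deep atoms have little influence. Resample $d_R$ at a site of depth $s\ge4$ lying at least $2L^{1/3}$ from the edges. Denote the new quantities by primes. The $O(s^3)$ sites within $s/2$ of $R$ are regular. By Eq. (7), each contributes $O(s^{-j})$ to $Z$ and to $Z'$, almost surely and for every $j$.

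For the other sites we use the symmetry of $G$. For a real unit source $e$, Eq. (3) gives

$$e^T(p-p')=p^T(G-G')p'=\int u\cdot(B_S-B_S')p'+\int u'\cdot(B_S-B_S')p.$$

Only the atom $R$ contributes to $B_S-B_S'$. The right side is thus a sum of six products of two linear functionals of $e$. Each functional is controlled by the dipole and the field within distance 2 of $R$.

Restrict $e$ to sites farther than $s/2$ from $R$. By Lemma 2 and Eq. (B1), each functional then has norm at most $C\eta^{-15}e^{-\gamma\eta s}$. Summing over a basis of such sources with the Cauchy–Schwarz inequality gives

$$\sum_{|R'-R|>s/2}|m_{S,R'}-m'_{S,R'}|\le C\eta^{-30}e^{-\gamma\eta s}.$$

Equation (B3) converts this bound into a contribution $O(s^{-j})$ to $Z-Z'$. Altogether, $|Z-Z'|\le C(1+s)^{-1}$. At the excluded sites we use $|Z-Z'|\le3V$.

The Efron–Stein inequality [15], $\operatorname{Var}Z\le\frac12\sum_R\langle(Z-Z')^2\rangle$, now gives $\operatorname{Var}Z\le CL^2$. This is Eq. (16). ∎

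## 4 Discussion

For a sphere of diameter $L$, Eq. (9) reduces inside a gap to

$$\mathcal N_L(f)=\frac6L\,\overline{\sigma}(f)+o(1/L),$$

where the bar denotes the average over orientations. The shell models of Refs. [2,3] have this form, with the product of a decay length and a boundary DOS in place of $\overline\sigma$. Equation (8) is the exact quantity that this product estimates. For other shapes, the coefficient weights each orientation and termination by its area. The shape dependence observed in Refs. [5,8] can thus persist at order $1/L$.

Equation (9) also holds for windows containing a band edge. If disorder produces a tail of bulk states in the window, then $\mathcal N_\infty(f)>0$ and the decrease with $L$ eventually saturates. Equation (15) holds there too. By approximation, it bounds the variance of DOS averaged over an interval of width $\Delta\lambda$ by $1/(N\Delta\lambda^2)$. The apparently size-independent variance reported near band edges in Ref. [3] therefore cannot survive at large $L$ at any fixed spectral resolution.

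The results have several limits. The upper bound in Eq. (10) allows a small, $L$-dependent set of frequencies, because we do not exclude narrow surface resonances. The coefficient is given by a half-space problem, which we have not evaluated in closed form or numerically. The existence of a gap at particular $a$ and $W$ is an input, for which Refs. [3,4,6] give numerical evidence. Parts (i) and (ii) and Eq. (15) do not need this input. Finally, as in Ref. [3], we consider the atomic component of DOS, with the propagator evaluated at $k_0$.

## 5 Conclusions

We have proved that the smoothed DOS of a finite diamond crystal of point dipoles differs from its bulk value by a surface term $A/L$, and have expressed $A$ through semi-infinite crystals. Inside a band gap this term is strictly positive. Neither a choice of frequency nor a realization of the disorder considered here can make DOS of a convex sample decrease faster than $1/L$. Disorder enters the coefficient, but a single large sample has the same coefficient as the ensemble average.

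## Appendix A: Estimates of the field

Write $B=B_{\mathcal L}$. The first estimate says that the lattice detects every freely propagating wave. Its proof uses the perturbation argument for sampling sets of Duffin and Schaeffer [16].

**Lemma 1.** *For $v\in H^2(\mathbb R^3;\mathbb C^3)$ and $q\in\ell^2(\mathcal L;\mathbb C^3)$,*

$$\|v\|_{H^1}\le C\big(\|(\nabla^2+1)v\|+\|\nabla\cdot v\|+\|B^*v\|\big), \tag{A1}$$

$$\|v\|_{H^1}+\|q\|\le\frac C\eta\big(\|(\nabla^2+1)v+Bq\|+\|\nabla\cdot v\|+\|(z+\beta)q-B^*v\|\big). \tag{A2}$$

*Proof.* By Eq. (1) we can choose $\varepsilon>0$ such that $2(1+\varepsilon)<2\pi\sqrt3/a$, $e^{aW(1+\varepsilon)}<2$, and $|k||\hat\varphi(k)|\ge1/2$ on the shell $||k|-1|\le\varepsilon$. Let $v_0$ be the transverse part of $v$ with wave vectors in this shell. By Plancherel's theorem, the first two terms on the right of Eq. (A1) control $\|v-v_0\|_{H^1}$.

Set $E=\varphi*\nabla\times v_0$. Then $\|E\|\ge\|v_0\|/2$ and $(B^*v_0)_R=\sqrt{6\pi}E(r_R)$. The shortest reciprocal vector has length $2\pi\sqrt3/a$, so Poisson summation over one sublattice gives

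$$\sum_R|\nabla^mE(R)|^2=\tfrac12\rho\|\nabla^mE\|^2\le\tfrac12\rho(1+\varepsilon)^{2m}\|E\|^2.$$

Taylor expansion in $d_R$ and the triangle inequality in $\ell^2$ yield

$$\Big(\sum_R|E(r_R)|^2\Big)^{1/2}\ge\big(2-e^{aW(1+\varepsilon)}\big)(\rho/2)^{1/2}\|E\|.$$

Since $B$ is bounded, Eq. (A1) follows.

Let $X$ be the left side of Eq. (A2) and $F$ the sum of norms on its right side. The identity

$$\eta\|q\|^2=\operatorname{Im}\langle v,(\nabla^2+1)v+Bq\rangle-\operatorname{Im}\langle q,(z+\beta)q-B^*v\rangle$$

gives $\|q\|^2\le XF/\eta$. Equation (A1) gives $X\le C(F+\|q\|)$. Together they imply $X\le CF/\eta$. ∎

The next estimate is of Combes–Thomas type [17]. For a fixed center $R$, let $X(t)$ be the sum of the $H^1$ norm of $u$ and the $\ell^2$ norm of $p$ in the ball of radius $t$.

**Lemma 2.** *Suppose that all sites within distance $s\ge2$ of $R$ are occupied and that $(u,p)$ satisfies Eq. (4) with $e=0$ within distance $s-2$ of $R$. Then $X(2)\le Ce^{-\gamma\eta s}X(s)$.*

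*Proof.* For $12\le\ell\le t\le s$, take a cutoff $\chi$ equal to 1 up to radius $t-2\ell/3$ and to 0 beyond $t-\ell/3$, with first and second derivatives $O(1/\ell)$. Apply Eq. (A2) to $v=\chi u$ and $q_{R'}=\chi(R')p_{R'}$. Every term on the right contains a derivative of $\chi$ or a difference $\chi(x)-\chi(R')$ with $|x-R'|<2$. Hence $X(t-\ell)\le CX(t)/(\eta\ell)$. Choose $\ell$ to be a large multiple of $1/\eta$ and iterate. ∎

To reach the surface we need a weight. Let $w_0$ be the convolution of $(1+|x|^2)^{-15/2}$ with a nonzero, nonnegative Schwartz function whose Fourier transform has compact support. Then $w_0$ is band-limited and comparable to $(1+|x|)^{-15}$, and $|\nabla w_0|+|\nabla\nabla w_0|\le Cw_0$.

**Lemma 3.** *There are constants $D\ge5$, $r_*$ and $C$ with the following property, in any Cartesian frame. Let $r\ge r_*$, and let the finite set $S$ contain all sites with $R_3\le-1$ and $|R|\le r$. If $u$ is bounded, $\nabla\cdot u=0$ and $-(\nabla^2+1)u=B_Sp$, then, with $w(x)=w_0(x/\sqrt r)$,*

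$$\|wu\|_{H^1(x_3<D)}\le C\big(\|p\|+\|B_S^*u\|+r^{-6}\|u\|_\infty\big). \tag{A3}$$

*Proof.* We first consider $v\in H^2$ with Fourier support in $|k|^2\le1+D^{-2}$. Let $B_-$ be the restriction of $B$ to the sites with $R_3\le-1$, and put

$$F=\|(\nabla^2+1)v\|_{L^2(x_3<D)}+\|\nabla\cdot v\|_{L^2(x_3<D)}+\|B_-^*v\|,\qquad\Phi(t)=\|v\|_{H^1(x_3<-t)}.$$

For $t\ge0$ and $\ell\ge12$, take a cutoff $\chi(x_3)$ equal to 1 below $-t-\ell$ and to 0 above $-t-\ell/2$. Equation (A1) applied to $\chi v$ gives $\Phi(t+\ell)\le CF+C\Phi(t)/\ell$. Fixing $\ell$ large and iterating, we obtain

$$\Phi(D)\le CF+Ce^{-\gamma D}\Phi(0), \tag{A4}$$

with constants independent of $D$.

The Fourier transform $\hat v(\xi,x_3)$ in the two lateral variables satisfies

$$(\partial_3^2+\kappa^2)\hat v=\widehat{(\nabla^2+1)v},\qquad\kappa^2=1-|\xi|^2\in[-D^{-2},1].$$

For $|t|\le3D$, the functions $\cos\kappa t$, $\kappa^{-1}\sin\kappa t$ and $\kappa\sin\kappa t$ are bounded by $CD$. This includes grazing waves, for which $\kappa=0$. Solve the equation from an initial height in $(-2D,-D)$, average over that height, and integrate over $\xi$ and $|x_3|<D$. The result is $\Phi(-D)\le CD\,\Phi(D)+CD^2F$.

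Now insert Eq. (A4) and use $\Phi(0)\le\Phi(-D)$. We fix $D$ so large that the resulting factor $CDe^{-\gamma D}$ is less than $1/2$. Then

$$\|v\|_{H^1(x_3<D)}\le CF. \tag{A5}$$

Next, write $u=u_1+u_2$ with $u_1=\zeta*u$. Here $\hat\zeta$ is smooth, equals 1 near the closed unit ball, and is supported in $|k|^2<1+D^{-2}$. The symbol $|k|^2-1$ is elliptic on the support of $1-\hat\zeta$, so $\|u_2\|_{H^2}\le C\|p\|$. The field $u_1$ is divergence-free and obeys $-(\nabla^2+1)u_1=\zeta*B_Sp$. It and its derivatives are bounded by $C\|u\|_\infty$.

For large $r$, Eq. (A5) applies to $v=wu_1$. There are three kinds of contribution to $F$:

- The source and the occupied sites contribute at most $C(\|p\|+\|B_S^*u\|)$.
- The missing sites contribute at most $C\|w\|_{L^2(|x|>r-2)}\|u\|_\infty\le Cr^{-6}\|u\|_\infty$.
- The commutators with $w$ contribute at most $Cr^{-1/2}\|v\|_{H^1(x_3<D)}$.

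The last term is absorbed on the left of Eq. (A5) when $r\ge r_*$. Adding $wu_2$ proves the lemma. ∎

At a boundary point of $L\Omega$ lying at least $L^{1/3}/2$ from the edges, the curvature is $O(1/L)$. For large $L$, Lemma 3 therefore applies in the tangent frame with $r=L^{1/4}$. Since $N\le Cr^{12}$, the factor $r^{-6}$ cancels the factor $N^{1/2}$ in Eq. (6).

Finally, we express the outgoing condition on a plane, as is done in rough-surface scattering [18]. Suppose that $S\subset\{x_3\le0\}$ and set $h=D-1$. Take $\kappa=\sqrt{1-|\xi|^2}$ to be positive for $|\xi|<1$ and positive imaginary for $|\xi|>1$. For a smooth vector function $\tau$ with compact support avoiding $|\xi|=1$, define

$$\mathcal W_\tau(u)=\int\overline{\tau(\xi)}\cdot(\partial_3\hat u-i\kappa\hat u)(\xi,h)\,d^2\xi. \tag{A6}$$

This is a pairing of $u$ and $\partial_3u$ with Schwartz functions on the plane $x_3=h$. Weyl's formula $\hat g=ie^{i\kappa|x_3|}/(2\kappa)$ gives $\mathcal W_\tau(g*B_Sp)=0$.

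There are no sources near the plane, and $w\ge c(1+|x|)^{-15}$. Interior regularity therefore gives

$$|\mathcal W_\tau(u)|\le C_\tau\|wu\|_{H^1(x_3<D)}.$$

For the same reason, the distant part of the plane contributes uniformly little when the norm on the right is bounded.

## Appendix B: Proof of Proposition 1

**Lemma 4.** *Let finite sets $S_m$ satisfy the hypothesis of Lemma 3, with $r_m\to\infty$ and $|S_m|\le Cr_m^{12}$, in frames that converge. Suppose that $S_m\subset\{x_3\le0\}$ in these frames and that $S_m\to S$ site by site. For a fixed source $e$ on a site of $S$, the responses $p_m$ converge site by site. The limit depends only on $S$, the displacements, $z$, $e$ and the limiting plane.*

*Proof.* Equations (4), (6) and (A3) bound $\|p_m\|$ and $\|w_mu_m\|_{H^1(x_3<D)}$ by $C/\eta$. Also $w_m\to w_0(0)>0$ locally uniformly. By elliptic regularity, every subsequence has a further subsequence converging locally to a solution of Eq. (4) with $p\in\ell^2(S)$ and $u\in H^1(x_3<D)$.

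The uniform control of the tails in Eq. (A6) gives $\mathcal W_\tau(u)=0$ for all $\tau$. The traces of $u$ and $\partial_3u$ at $x_3=h$ are square integrable. Hence $\partial_3\hat u=i\kappa\hat u$ there for almost every $\xi$.

The difference $(u,p)$ of two such limits has $e=0$. The imaginary part of Green's identity on $x_3<h$ then reads

$$\eta\|p\|^2+(2\pi)^{-2}\int_{|\xi|<1}\kappa\,|\hat u(\xi,h)|^2d^2\xi=0.$$

Thus $p=0$, and the limit of the responses is unique. ∎

Convergence of Stieltjes transforms implies convergence on windows. Lemma 4 therefore proves parts (b) and (d).

For (a) and (c), let $R$ be a regular site of depth $s$, and let $e\in\ell^2(S)$ be any unit source. Then

$$X(s)\le C(1+s)^{14}/\eta. \tag{B1}$$

If $s\le L^{1/8}$, this follows from Lemma 3 at the nearest boundary point, because $w\ge c$ on the ball of radius $s$ about $R$. If $s>L^{1/8}$, it follows from Eq. (6), because $N^{1/2}\le Cs^{12}$. Equation (B1) also holds for the large truncated balls of part (b), by Lemma 3. It holds for a ball of radius between $s$ and $s+1$, by Eq. (6).

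Place the source at $R$. The difference of the responses of two such samples satisfies the hypotheses of Lemma 2 in their common ball. Comparing successive balls shows that $m_{S,R}$ converges to a limit $m_{\infty,R}$. Comparing the given sample with the ball of radius $s$ and summing the successive differences gives

$$|m_{S,R}(z)-m_{\infty,R}(z)|\le C\eta^{-16}e^{-\gamma\eta s}. \tag{B2}$$

Let $\mu$ be a finite real measure with Stieltjes transform $m$, and let $f$ be a window supported in $(-M,M)$. The Helffer–Sjöstrand formula [19] implies, for every $k$,

$$|\mu(f)|\le C_{k,f}\sup_{|\lambda|\le M,\;0<\eta\le1}\eta^k|m(\lambda-i\eta)|. \tag{B3}$$

Taking $k=j+16$ in Eq. (B3) turns Eq. (B2) into Eq. (7). The bound passes to the half-space limit.

It remains to identify the bulk limit for $W=0$. Apply Lemma 3 to growing balls, using two opposite half-spaces. It shows that the responses have a limit $(u,p)\in H^1(\mathbb R^3)\times\ell^2(\mathcal L)$ solving Eq. (4). Take the Fourier transform and eliminate $u$. For almost every Bloch vector $q$, this gives $[z-G(q)]\hat p(q)=\hat e(q)$, where $G(q)$ is the Hermitian $6\times6$ lattice sum of Eq. (2) used in Refs. [4,5]. The two sublattices are equivalent, so $m_{\infty,R}$ is the Brillouin-zone average of $\frac16\operatorname{tr}[z-G(q)]^{-1}$. This is the Stieltjes transform of the DOS of the Bloch bands. ∎
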